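\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Sets of lengths and progressions: a short proof]{A short proof of the characterization of Krull monoids whose sets of lengths are (almost) arithmetical progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider Krull monoids with finite class group and prime divisors in all classes. Geroldinger and Schmid determined the class groups for which all sets of lengths are arithmetical progressions, almost arithmetical progressions, or arithmetical multiprogressions. We give a shorter proof. It rests on one lemma, valid in every finite abelian group, which traces a gap in a set of lengths back to a shortest part of a factorization.
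\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Consider a Krull monoid $H$ whose class group $G$ is finite and has a prime divisor in each class. The nonzero elements of the ring of integers of a number field are the standard example. The set of lengths of $a \in H$ consists of all $k$ such that $a$ is a product of $k$ irreducibles. The family of these sets equals the family $\mathcal L (G)$ of sets of lengths of zero-sum sequences over $G$ (\cite[Theorem 3.4.10]{GHK}).

The members of $\mathcal L (G)$ are almost arithmetical multiprogressions (AAMPs), with a uniform bound and with differences in the set $\Delta^*(G)$ of minimal distances. Arithmetical progressions (APs), almost arithmetical progressions (AAPs), and arithmetical multiprogressions (AMPs) are special AAMPs; see Definition \ref{def}. Geroldinger and Schmid \cite[Theorem 1.1]{GS21} found the groups for which only these special shapes occur.

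\begin{theorem}\label{main}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item These four conditions are equivalent.
\begin{enumerate}
\item[(a)] Every $L \in \mathcal L (G)$ is an {\rm AP} with difference in $\Delta^*(G)$.
\item[(b)] Every $L \in \mathcal L (G)$ is an {\rm AP}.
\item[(c)] $L_1+L_2 \in \mathcal L (G)$ whenever $L_1, L_2 \in \mathcal L (G)$.
\item[(d)] $G$ embeds into $C_4$, $C_2^3$, or $C_3^2$.
\end{enumerate}
\item These two conditions are equivalent.
\begin{enumerate}
\item[(a)] For some $M \in \N$, every $L \in \mathcal L (G)$ is an {\rm AAP} with bound $M$.
\item[(b)] $G$ embeds into $C_3^3$ or $C_4^3$.
\end{enumerate}
\item For each finite set $\Delta$ with $\Delta^*(G) \subset \Delta \subset \N$, these two conditions are equivalent.
\begin{enumerate}
\item[(a)] Every $L \in \mathcal L (G)$ is an {\rm AMP} with difference in $\Delta$.
\item[(b)] $G$ is cyclic of order at most six, or $G$ embeds into $C_2^3$ or $C_3^2$.
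\end{enumerate}
\end{enumerate}
\end{theorem}

Most of the work in \cite{GS21} goes into $C_5$ and $C_6$. The possible supports of a zero-sum sequence are examined one after another, which takes five lemmas for $C_6$. That argument also uses a theorem on sequences with full support (\cite[Theorem 7.6.8]{GHK}) and a theorem of Chapman, Gotti, and Pelayo \cite{CGP}, and the groups in 1(d) are handled by quoting their systems of sets of lengths. According to \cite{GHZ}, the characterizations for APs and AAPs also appear in \cite[Corollaries 8.2.21 and 9.2.7]{GGZ}. We have not been able to consult that book, so our comparisons refer to \cite{GS21, GS16}.

The proof given here needs neither the five lemmas nor the quoted results just mentioned. If a factorization lies just below a gap, we take a shortest part of it that can be refactored into more atoms. Either this part contains no two opposite terms, which small groups do not allow, or it consists of two atoms, and no sum of two terms of either atom occurs outside it. This almost determines the whole sequence, for all groups in 3(b) at once. Two inequalities then give the periodicity for $C_5$ and $C_6$, without computing any set of lengths.

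Several ingredients are borrowed. Testing whether a factorization can be lengthened by one, with the help of norms and of Lemma \ref{basic}.1 (see \cite[Lemma 6.1]{FS}), is the method of \cite{GS21}. The exchange in Lemma \ref{basic}.3 is a familiar operation, used for elementary $2$-groups in \cite{GS16}. The examples in Proposition \ref{notAAP} and in the first two cases of Proposition \ref{notAMP} are adapted from \cite{GS19, GS21}. As far as we know, Lemma \ref{gap} and the resulting proofs of Propositions \ref{shape} and \ref{five-six} are new.

Section \ref{s2} fixes notation and states the general results that we quote. Section \ref{s3} proves Theorem \ref{main} except for condition 1(c). In \cite{GS21} that condition is quoted from \cite{GS16}, and a reader content to do likewise may stop there. So that no part of the theorem is imported, Section \ref{s4} proves it as well. That section follows the plan of \cite{GS16}, with a shorter argument for elementary $2$-groups.

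\section{Background on zero-sum sequences and their lengths}\label{s2}

Intervals $[a,b]$ are intervals of integers, $L+L'$ is a sumset, and $d \cdot L = \{dx \mid x \in L\}$. Throughout, $G$ is an additive finite abelian group. A \emph{basis} is a tuple $(e_1, \ldots, e_r)$ of nonzero elements with $G = \langle e_1 \rangle \oplus \ldots \oplus \langle e_r \rangle$.

\smallskip\noindent
{\bf Sequences.} A \emph{sequence} over $G_0 \subset G$ is an element $S = g_1 \cdot \ldots \cdot g_l$ of the free abelian monoid on $G_0$. It has length $|S|=l$, sum $\sigma (S)$, and support $\supp (S)$, and $-S$ arises by negating every term. The sequences with sum zero form the monoid $\mathcal B (G_0)$. Its \emph{atoms} are the minimal zero-sum sequences, and $\mathsf D (G)$ is the largest length of an atom over $G$. We call an atom $g(-g)$ of length two a \emph{pair}.

A \emph{factorization} $z$ of $A \in \mathcal B (G)$ is a formal product of atoms with value $A$, and $|z|$ is the number of these atoms. We put $\LL (A) = \{|z| \mid z \text{ is a factorization of } A\}$ and $\mathcal L (G) = \{\LL (A) \mid A \in \mathcal B (G)\}$. The differences of consecutive elements of the sets $\LL (A)$, $A \in \mathcal B (G_0)$, form a finite set $\Delta (G_0)$, and
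\[
\Delta^*(G) = \{\min \Delta (G_0) \mid G_0 \subset G, \ \Delta (G_0) \ne \emptyset\}.
\]
We have $\LL (A) + \LL (B) \subset \LL (AB)$, $\LL (0^jA) = j + \LL (A)$, and $\mathcal L (G') \subset \mathcal L (G)$ for subgroups $G' \subset G$. If $0$ is not a term of $A$, then
\begin{equation}\label{bounds}
|A|/\mathsf D (G) \le \min \LL (A) \le \max \LL (A) \le |A|/2 .
\end{equation}

Let $n \ge 3$, and let either $U=g^n$ with $\ord (g)=n$, or $U = e_0e_1 \cdot \ldots \cdot e_{n-1}$, where $(e_1, \ldots, e_{n-1})$ is a basis of an elementary $2$-subgroup and $e_0$ is its sum. The atoms over $\supp (U(-U))$ are $U$, $-U$, and pairs, and their only relation writes $U(-U)$ as a product of $n$ pairs. Write a zero-sum sequence over this set as $A = (U(-U))^kC$ with $k$ maximal. Then $C$ has a unique factorization, say of length $j$, and
\begin{equation}\label{progression}
\LL (A) = j + 2k + (n-2) \cdot [0,k] .
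\end{equation}

\smallskip\noindent
{\bf Norms.} Fix a basis $(e_1, \ldots, e_r)$. For $x_i \in [0, \ord (e_i)-1]$ put $\| \sum x_ie_i \| = \sum x_i/\ord (e_i)$, and extend additively to sequences. The norm of an atom $U \ne 0$ is a positive integer, and we call $\eps (U) = \|U\|-1$ its \emph{excess}. The excess $\eps (z)$ of a factorization is the sum of the excesses of its atoms. For a factorization $z$ of $A \in \mathcal B (G \setminus \{0\})$ we get
\begin{equation}\label{excess}
|z| = \|A\| - \eps (z), \quad \text{and hence} \quad \eps (z) \ge \max \LL (A) - |z| .
\end{equation}
If $G = \langle g \rangle$, then $\eps_g$ denotes the excess for the basis $(g)$.

\smallskip\noindent
{\bf Atoms over small groups.} The following lists are well known and easily checked by hand. They give all atoms other than $0$ and the pairs. Here $g$ runs over all generators, and the $e_i$ over all bases.
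\[
\begin{array}{ll}
C_4: & g^2(2g), \ g^4; \\
C_5: & g(2g)^2, \ g^3(2g), \ g^5; \\
C_6: & (2g)^3, \ g^2(4g), \ g(2g)(3g), \ g^2(2g)^2, \ g^3(3g), \ g(3g)(4g)^2, \ g^4(2g), \ g^6; \\
C_2^3: & e_1e_2(e_1+e_2), \ e_1e_2e_3(e_1+e_2+e_3); \\
C_3^2: & e_1^3, \ e_1e_2(-e_1-e_2), \ e_1e_2(e_1+e_2)^2, \ e_1^2e_2^2(e_1+e_2).
\end{array}
\]

\begin{definition}\label{def}
Let $d \in \N$, $M \in \N_0$, $\{0,d\} \subset \mathcal D \subset [0,d]$, and let $L \subset \Z$ be finite and nonempty.
\begin{itemize}
\item $L$ is an \emph{AMP} with difference $d$ and period $\mathcal D$ if $L = (\min L + \mathcal D + d\Z) \cap [\min L, \max L]$.
\item $L$ is an \emph{AAMP} with difference $d$, period $\mathcal D$, and bound $M$ if $L = L' \cup L^* \cup L'' \subset \min L^* + \mathcal D + d\Z$, where $L^*$ is an AMP with difference $d$ and period $\mathcal D$, $L' \subset \min L^* + [-M,-1]$, and $L'' \subset \max L^* + [1,M]$.
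\item An \emph{AP} is an AMP, and an \emph{AAP} is an AAMP, with period $\{0,d\}$.
\end{itemize}
\end{definition}

Thus $L$ is an AMP with difference $d$ if and only if membership in $L$ is $d$-periodic on $[\min L, \max L]$. For $|G| \le 2$ all sets of lengths are singletons and $\Delta^*(G) = \emptyset$. As is implicit in \cite{GS21}, singletons are regarded as meeting every requirement on the difference.

\begin{proposition}[Quoted results]\label{quoted}
Let $|G| \ge 3$, let $G$ have exponent $n$ and rank $r$, and let $t$ be maximal such that $C_n^t$ embeds into $G$.
\begin{enumerate}
\item There is an $M$ such that every $L \in \mathcal L (G)$ is an {\rm AAMP} with bound $M$ and difference in $\Delta^*(G)$.
\item $\Delta^*(G)$ contains $1$, the interval $[1,r-1]$, and, if $n \ge 3$, the number $n-2$. Moreover,
\[
\Delta^*(G) \subset \big[1, \max \{r-1, \lfloor n/2 \rfloor -1\}\big] \cup \big[\max \{1, n-t-1\}, n-2\big].
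\]
\item If $G = C_{n_1} \oplus \ldots \oplus C_{n_r}$ is a $p$-group, then $\mathsf D (G) = 1 + \sum (n_i-1)$.
\item If $G$ is $C_2 \oplus C_4$ or $C_5^2$, then every atom of length $\mathsf D (G)$ has the form $e^{n-1}T$, where $\ord (e)=n$ and $T$ consists of $|G|/n$ terms lying in one coset that generates $G/\langle e \rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 1 is \cite[Theorem 4.4.11]{GHK}. For part 2 see \cite[Section 6.8]{GHK} and \cite[Theorem 1.1]{Z}, and for part 3 see \cite[Chapter 5]{GHK}. Part 4 is in \cite[p.~411]{GHK} and \cite[Proposition 4.2]{GG}.
\end{proof}

Parts 3 and 4 are needed only in Section \ref{s4}. Of the upper bound in part 2, Section \ref{s3} uses only the consequence $\max \Delta^*(G) \le \max \{r-1,n-2\}$, which is due to Geroldinger and Zhong \cite{GZ}.

\begin{lemma}\label{basic}
Let $A \in \mathcal B (G)$.
\begin{enumerate}
\item If an atom $P$ with $|P| \le 2$ divides $A$, then $\max \LL (A) = 1 + \max \LL (P^{-1}A)$.
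\item If $A'$ arises from $A$ by replacing two terms with their sum, then $\max \LL (A') \ge \max \LL (A)-1$.
\item {\rm (Exchange)} Let $U$ and $W$ be two of the atoms in a factorization $z$ of $A$, and let $T$ be a nonempty subsequence of $U$ such that $\sigma (T)$ is a term of $W$. If $\LL (A) \cap [|z|+1, |z|+|T|-1] = \emptyset$, then
\[
U' = UT^{-1}\sigma (T) \quad \text{and} \quad W' = W\sigma (T)^{-1}T
\]
are atoms. So replacing $UW$ with $U'W'$ gives a factorization of length $|z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This is clear for $P=0$. If a longest factorization does not contain the pair $P$, then the terms of $P$ lie in two atoms whose product is $PC$ with $C$ nonempty. So some longest factorization contains $P$.

2. In a longest factorization, unite the atoms containing the two terms.

3. A proper nonempty zero-sum subsequence of $U'$ would give one of $U$. Every atom in a factorization of $W'$ contains a term of $T$, so there are at most $|T|$ of them. By the assumption on $\LL (A)$ there is only one.
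\end{proof}

\section{Gaps and the extremal cases}\label{s3}

For an atom $U$, let $\Sigma_2 (U)$ be the set of sums of two terms of $U$. A sequence \emph{avoids} a set if none of its terms lies in that set. The next lemma is the core of the proof.

\begin{lemma}\label{gap}
Let $A \in \mathcal B (G)$, and suppose that $\LL (A)$ is not an interval. Then there are a divisor $B \in \mathcal B (G \setminus \{0\})$ of $A$ and a factorization $y$ of $B$, with $|y|+1 \notin \LL (B)$ and $\max \LL (B) \ge |y|+2$, such that one of the following holds.
\begin{enumerate}
\item[(I)] No pair divides $B$, and $|B| \ge 3|y|+6$.
\item[(II)] $y=UV$ with $4 \le |U| \le |V|$, and $V$ contains the negative of a term of $U$. The sequence $B^{-1}A$ avoids $\Sigma_2(U) \cup \Sigma_2(V)$. If $|U|=4$, then $V$ also avoids $\Sigma_2 (U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k \in \LL (A)$ with $k+1 \notin \LL (A)$ and $k < \max \LL (A)$. Call a factorization $y$ of a sequence $B$ \emph{improvable} if $|y| < \max \LL (B)$ and $y$ is part of a factorization of $A$ of length $k$. Every factorization of $A$ of length $k$ is improvable. Choose an improvable $y$ with $|B|$ minimal. Since $k+1 \notin \LL (A)$, we have $|y|+1 \notin \LL (B)$, and so $\max \LL (B) \ge |y|+2$.

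Every factorization of $B$ of length $|y|$ is improvable too. None of them contains $0$ or a pair, because by Lemma \ref{basic}.1 deleting that atom would leave it improvable. If no pair divides $B$, then $\max \LL (B) \le |B|/3$, and (I) holds.

Suppose that a pair $P$ divides $B$. Its terms lie in two atoms $U$ and $V$ of $y$, say with $|U| \le |V|$. By the preceding paragraph $P^{-1}UV$ is not an atom. So $UV$ is improvable, and $y=UV$ by minimality. In a factorization of a product of two atoms into three or more atoms, every factor takes a term from each of the two. Hence $|U| \ge \max \LL (B) \ge 4$.

If $|U|=4$ and $V$ had a term in $\Sigma_2 (U)$, an exchange would give $B=U'V'$ with $|U'|=3$, contradicting $\max \LL (B) \ge 4$. Finally, suppose that $B^{-1}A$ has a term in $\Sigma_2 (U)$. An exchange gives a factorization of $A$ of length $k$ containing $U'V$, where $U'$ arises from $U$ by replacing two terms with their sum. By Lemma \ref{basic}.2 we have $\max \LL (U'V) \ge 3$. So $U'V$ is improvable, although $|U'V| < |B|$. The same argument applies to $\Sigma_2(V)$.
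\end{proof}

\begin{proposition}\label{shape}
Let $G$ be $C_4$, $C_5$, $C_6$, $C_2^3$, or $C_3^2$. Let $A \in \mathcal B (G \setminus \{0\})$, and suppose that $\LL (A)$ is not an interval. Then $G \ne C_3^2$, and the following hold.
\begin{enumerate}
\item If $G=C_2^3$, then $\supp (A)$ is the support of an atom of length four.
\item If $G=C_n$, then $A = g^a(-g)^bS$ for a generator $g$. Here $S$ is empty if $n=4$, and $S$ divides the one-term sequence $2g$ if $n=5$. If $n=6$, then $S$ is a power of $3g$ or a sequence over $\{2g,4g\}$ with $|S| \le 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $B$ and $y$ from Lemma \ref{gap}.

\smallskip\noindent
CASE 1: (I) holds. We show that this is impossible.

Over $C_2^3$ we would have $|B| \le 7$. For cyclic $G$, \eqref{excess} gives $\eps_g (y) \ge 2$ for every generator $g$. Over $C_4$ we may assume $\supp (B) \subset \{g,2g\}$, and then $\eps_g(y)=0$.

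Over $C_5$ we may also assume $\supp (B) \subset \{g,2g\}$. Since $\eps_g(y)>0$, the atom $(2g)^5$ occurs in $y$. Since $\eps_{2g}(y)>0$, so does an atom divisible by $g^2$. An exchange produces $g^2(2g)^4$, which is not an atom.

Over $C_6$ we may assume that $\supp (B)$ lies in $\{g,2g,3g\}$ or in $\{g,3g,4g\}$. In the first case $\eps_g (y)=0$. In the second case, $y$ consists of copies of $g^6$, $g^2(4g)$, and $(4g)^3$, and of at most one atom containing $3g$. The latter has length four and excess at most one. So $|B| \ge 3|y|+6$ forces $g^6$ to occur, and $\eps_g (y) \ge 2$ forces $(4g)^3$ to occur. As $g^6 \cdot (4g)^3 = (g^2(4g))^3$, we get $|y|+1 \in \LL (B)$.

Over $C_3^2$, choose $y$, among the factorizations of $B$ of its length, with as many atoms of length three as possible. Since $|B| \ge 3|y|+6$, it contains three atoms $U_1,U_2,U_3$ of length at least four. Choose $a_i$ with $a_i^2 \mid U_i$. If $a_i \mid U_j$ for some $j \ne i$, then $U_iU_j = a_i^3C$ with $5 \le |C| \le 7$. So $C$ is a product of at most two atoms, against either the choice of $y$ or $|y|+1 \notin \LL (B)$. Hence $a_2$, $a_3$, and the three elements of $\supp (U_1)$ are distinct. But among five nonzero elements of $C_3^2$ two are opposite.

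\smallskip\noindent
CASE 2: (II) holds with $|U|=4$.

Now $U^{-1}A$ avoids $\Sigma_2 (U)$, and the assertion can be read off the following table.
\[
\begin{array}{lll}
G & U & \text{nonzero elements outside } \Sigma_2(U) \\ \hline
C_2^3 & e_1e_2e_3(e_1+e_2+e_3) & \text{those of } \supp (U) \\
C_4, \ C_5, \ C_6 & g^4, \ g^3(2g), \ g^2(2g)^2, \text{ respectively} & g, \ -g \\
C_6 & g^3(3g) & g, \ -g, \ 3g \\
C_6 & g(3g)(4g)^2 & 3g \\
C_3^2 & e_1e_2(e_1+e_2)^2 & \pm e_1, \ \pm e_2
\end{array}
\]
The last two rows cannot occur, since they leave no atom $V$ with $|V| \ge 4$.

\smallskip\noindent
CASE 3: (II) holds with $|U| \ge 5$.

Over $C_5$ we have $U=g^5$ and $V=(-g)^5$, so $A$ avoids $2g$ and $3g$. Over $C_6$, both $U$ and $-V$ lie in $\{g^6, g^4(2g)\}$ for some generator $g$. So $B^{-1}A$ avoids $2g$ and $4g$, and it also avoids $3g$ unless $B=g^6(-g)^6$. In both groups $A$ has the stated form.

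Over $C_3^2$ we have $U=e_1^2e_2^2(e_1+e_2)$ and $|V|=5$. Then $V$ avoids $\Sigma_2(U)$, since otherwise an exchange would give an atom of length six. So $\supp (V) \subset \{e_1,e_2,-e_1-e_2\}$, but all atoms over this set have length three.
\end{proof}

\begin{proposition}\label{five-six}
If $n \in \{5,6\}$, then every $L \in \mathcal L (C_n)$ is an {\rm AMP} with difference $n-2$.
\end{proposition}

\begin{proof}
Intervals are AMPs with any difference, so we may assume that $L = \LL (A)$ with $A=g^a(-g)^bS$ as in Proposition \ref{shape}. Let $z$ be a factorization of $A$. It suffices to prove two assertions.
\begin{enumerate}
\item[{\bf A1.}] If $|z|+(n-2) \le \max L$, then $|z|+(n-2) \in L$.
\item[{\bf A2.}] If $|z|-(n-2) \ge \min L$, then $|z|-(n-2) \in L$.
\end{enumerate}
Both will come from the relation $g^n \cdot (-g)^n = (g(-g))^n$.

\smallskip
{\it Proof of {\bf A1}.} Let $h \in \{g,-g\}$, and suppose that $(-h)^n$ is not an atom of $z$. Then only atoms containing a term of $S$ contribute to $\eps_h (z)$, which is at least $n-2$ by \eqref{excess}. For $n=5$ this is impossible, since there is at most one such atom and its excess is at most two. For $n=6$ the contributing atoms are among
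\[
(2h)(-h)^2, \quad (4h)^2(-h)^2, \quad (3h)(-h)^3, \quad (4h)(-h)^4,
\]
with excesses $1,2,2,3$. In view of the form of $S$, a total of at least four requires two copies of the third atom, or two copies of the fourth, or the first and the fourth. In each case the product of these two atoms is $(-h)^6$ times an atom. So we can bring $(-h)^6$ into $z$ without changing $|z|$ and without removing a copy of $h^6$. Doing this for both values of $h$, we may assume that $z$ contains $g^n$ and $(-g)^n$.

\smallskip
{\it Proof of {\bf A2}.} Give the terms $\pm g$, $\pm 2g$, and (for $n=6$) $3g$ the weights $1$, $2$, and $3$, and let $w$ be the total weight of $A$. Every atom dividing $A$ has weight $n$, except for $g(-g)$, of weight two, and $(2g)(-g)^2$, $(-2g)g^2$, $(2g)(-2g)$, of weight four. Let $z$ contain $u$ atoms of weight two and $q$ atoms of weight four. Since $w \le n \min L$, we get
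\[
(n-2)u + (n-4)q = n|z| - w \ge n(|z| - \min L) \ge n(n-2).
\]
For $n=5$ we have $q \le 1$, and so $u \ge 5$. For $n=6$ we have $q \le 2$, and so $u \ge 6$, unless $u=5$, $q=2$, and $w = 6 \min L$. In that case $3g$ is not a term of $A$, so every atom dividing $A$ other than $g(-g)$ contains $g$ an even number of times. Then $u=5$ shows that $a$ is odd. But $w=6 \min L$ gives a factorization without $g(-g)$, so $a$ is even. Thus $u \ge n$ in all cases.
\end{proof}

We turn to the examples that exclude the other groups.

\begin{proposition}\label{notAAP}
Let $G$ be $C_n$ with $n \ge 5$, or $C_p^4$ with $p \in \{2,3\}$. For every $M \in \N$, some $L \in \mathcal L (G)$ is not an {\rm AAP} with bound $M$.
\end{proposition}

\begin{proof}
For $G=C_n = \langle g \rangle$ put $E=g^n(-g)^n$, $f=2g$, and $d=n-2$. The atoms over $\supp (E)$ have excess $0$ or $d$. The atoms consisting of one term $f$ and terms from $\supp (E)$ are $fg^{n-2}$ and $f(-g)^2$, with excesses $0$ and $1$.

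For $G=C_p^4$ take a basis $(e_1, \ldots, e_4)$ with sum $e_0$, and put $E = (e_0e_1e_2e_3e_4)^p$, $f=e_1+e_2$, and $d=3$. The atoms over $\supp (E)$ are $e_1^p, \ldots, e_4^p$, of excess $0$, and $e_0^j(e_1e_2e_3e_4)^{p-j}$ with $j \in [1,p]$, of excess $3$. Those with one additional term $f$ are $f(e_1e_2)^{p-1}$, of excess $1$, and $fe_0^j(e_1e_2)^{p-1-j}(e_3e_4)^{p-j}$ with $j \in [1,p-1]$, of excess $3$.

In both cases $d \ge 3$ and $\{2,2+d\} \subset \LL (E)$. Let $X$ be one of the listed atoms containing $f$. By \eqref{excess}, $\LL (XE^k)$ lies in two adjacent residue classes modulo $d$. For large $k$ every listed atom containing $f$ divides $XE^k$, so both classes are met. Further factors $E$ add the progressions $2j+d \cdot [0,j]$. Hence, for all large $k$, the set $\LL (XE^k)$ contains two consecutive integers but never three, and its size tends to infinity with $k$. An AAP containing two consecutive integers has difference one, so for large $k$ the bound cannot be $M$.
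\end{proof}

\begin{proposition}\label{notAMP}
Suppose that $G$ does not satisfy condition {\rm 3(b)} of Theorem \ref{main}. For every $N \in \N$ there are $L \in \mathcal L (G)$, $m \in L$, and $d \in \N$ such that $m+1 \notin L$ and $m+1+dN \in L$.
\end{proposition}

\begin{proof}
Passing to a subgroup, we are in one of three cases.

\smallskip\noindent
CASE 1: $G = \langle g \rangle$ has order $n \ge 7$.

Put $k=N+1$ and $A = (g^n)^k((-g)^n)^k \, g^6(2g)^{n-3}$. The atom $(-g)^n$ has excess $n-2$. The atoms $(2g)(-g)^2$ and, for odd $n$, $(2g)^{(n+1)/2}(-g)$ have excess one. All other atoms dividing $A$ have excess zero. In particular $g^6(2g)^{n-3}$ is a product of two atoms, so $A$ has a factorization of length $m=2k+2$ and excess $k(n-2)$.

Suppose that a factorization of length $m+1$ has $k-j$ atoms $(-g)^n$ and $b$ atoms of excess one. Then $b=j(n-2)-1$ by \eqref{excess}. As $0 \le b \le n-3$, we get $j=1$ and $b=n-3$. So each term $2g$ lies in its own atom $(2g)(-g)^2$, whence $2(n-3) \le n$, a contradiction. On the other hand,
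\[
A = \big((2g)(-g)^2\big)^{n-3} \big(g(-g)\big)^{kn-2n+6} (g^n)^2
\]
has excess $n-3$, and hence length $m+1+(n-2)N$.

\smallskip\noindent
CASE 2: $G = G' \oplus \langle f \rangle$ with $f \ne 0$, where $G'$ is $C_2^3$ or cyclic of order at least four.

Let $U$ be an atom over $G'$ as in \eqref{progression}, of length $n \ge 4$. Replacing one term $e$ of $U$ with $(e+f)(-f)$ gives an atom $U'$. Put $A = U'(-U')(U(-U))^N$ and $m=2N+2 \in \LL (A)$. In any factorization, the four terms outside $G'$ are distributed over two atoms, two in each. If these atoms are $f(-f)$ and $(e+f)(-e-f)$, then by \eqref{progression} the possible lengths are exactly $m+n-1+(n-2) \cdot [0,N]$. Otherwise, replacing the two terms in each atom with their sum gives a factorization of $(U(-U))^{N+1}$, so the length lies in $m + (n-2) \cdot [0,N+1]$. Thus $m+1 \notin \LL (A)$ and $m+1+(n-2)N \in \LL (A)$.

\smallskip\noindent
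CASE 3: $G=C_3^3$.

Take a basis $(e_1,e_2,e_3)$ with sum $e_0$, and put
\[
f=e_1+e_2-e_3, \quad U=e_0(e_1e_2e_3)^2, \quad X=fe_1^2e_2^2e_3, \quad Y=fe_0^2e_3^2, \quad A=XU^{2N}.
\]
The atoms dividing $A$ are among the following: $e_1^3,e_2^3,e_3^3$, of excess zero; $X$, $fe_0e_1e_2$, and $e_0^j(e_1e_2e_3)^{3-j}$ with $j \in [1,3]$, of excess two; and $Y$, of excess three. The factorization $XU^{2N}$ has length $m=2N+1$ and excess $4N+2$. One of length $m+1$ would have odd excess $4N+1$, so it would contain $Y$. But then its excess is at most $3+2(2N-2)$. Finally, $XU^2 = Y(e_1^3)^2(e_2^3)^2(e_3^3)$ and $U^2 = (e_0^2e_1e_2e_3)(e_1^3)(e_2^3)(e_3^3)$ show that $m+1+2N \in \LL (A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, apart from condition {\rm 1(c)}]
We may assume that $|G| \ge 3$.

1. (d) $\Rightarrow$ (a). By Proposition \ref{shape}, all sets of lengths over the subgroups $C_3$, $C_3^2$, and $C_2^2$ of our groups are intervals. By the same proposition and \eqref{progression}, those over $C_4$ and $C_2^3$ are APs with difference $1$ or $2$. These differences lie in $\Delta^*(G)$ by Proposition \ref{quoted}.2. The implication (a) $\Rightarrow$ (b) is trivial.

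2. If (b) holds, then $\Delta^*(G) \subset \{1,2\}$ by Proposition \ref{quoted}.2. An AAMP with difference at most two is an AAP, so (a) follows from Proposition \ref{quoted}.1. If (b) fails, then $G$ has a subgroup as in Proposition \ref{notAAP}, and (a) fails.

3. If (b) holds, then (a) follows from 1(d) $\Rightarrow$ 1(a) and, for $C_5$ and $C_6$, from Propositions \ref{five-six} and \ref{quoted}.2. If (b) fails, apply Proposition \ref{notAMP} with a common multiple $N$ of the elements of $\Delta$. The resulting set is not an AMP with difference in $\Delta$.

It remains to prove 1(b) $\Rightarrow$ 1(d). If all sets of lengths are APs, then 2(a) holds, and so does 3(a) with $\Delta = \Delta (G)$. Hence $G$ satisfies both 2(b) and 3(b), which gives 1(d).
\end{proof}

\section{Additively closed systems}\label{s4}

The two propositions of this section prove that 1(c) and 1(d) are equivalent.

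\begin{proposition}\label{closed}
Condition {\rm 1(d)} implies condition {\rm 1(c)}.
\end{proposition}

\begin{proof}
Put $D = \mathsf D (G)$. Since $\mathcal L (G)$ is closed under shifts by $\N_0$, we may assume that $L_1$ and $L_2$ are not singletons. If neither is an interval, then both have the form \eqref{progression} with $n=4$, and so has their sum. Otherwise $L_1+L_2 = [m,m+w]$ with $m \ge 4$ and $w \ge 2$, and \eqref{bounds} gives $m \ge 2w/(D-2)$. For $G=C_4$ this inequality is strict. Indeed, a nonempty sequence $A$ with $\max \LL (A) = 2 \min \LL (A)$ is a product of atoms of length four, so $\LL (A)$ is not an interval.

It now suffices to realize an interval $[m_0,m_0+w]$ with $m_0 \le m$. For $G=C_2^3$ and $w=2$ we use $[4,6] \in \mathcal L (C_2^2)$. The table covers everything else.
\[
\begin{array}{llll}
G & w & A & \LL (A) \\ \hline
C_3, \ C_2^2 & \text{any} & (U(-U))^w & [2w,3w] \\
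C_4 & 2k & V(U(-U))^k & [w+1,2w+1] \\
C_4 & 2k+1 & V(-V)(U(-U))^k & [w+1,2w+1] \\
C_2^3 & \text{even}, \ \ge 4 & U_1^{w-2}U_2^2 & [w,2w] \\
C_2^3 & \text{odd} & U_1^{w-2}U_2U_3 & [w,2w] \\
C_3^2 & 3k & (U(-U))^k & [2k,5k] \\
C_3^2 & 3k+1 & UW_1W_2(U(-U))^{k-1} & [2k+1,5k+2] \\
C_3^2 & 3k+2 & V(-V)(U(-U))^k & [2k+2,5k+4]
\end{array}
\]
Here $U$ and $V$ are atoms of lengths $D$ and $D-1$. Over $C_2^3$, the supports of the atoms $U_1,U_2,U_3$ are the complements of the three subgroups of order four containing a fixed nonzero element. Over $C_3^2$ we take
\[
U=e_1^2e_2^2(e_1+e_2), \ \ W_1 = (-e_1)^2(-e_1-e_2)^2(e_1-e_2), \ \ W_2 = (-e_2)^2(e_1+e_2)(e_2-e_1).
\]
Both $U_1U_2U_3$ and $UW_1W_2$ are products of pairs. So in each row $A$ has factorizations of lengths $\lceil |A|/D \rceil$ and $\lfloor |A|/2 \rfloor$. These are extremal by \eqref{bounds}, and $\LL (A)$ is an interval by Proposition \ref{shape}.
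\end{proof}

\begin{proposition}\label{notclosed}
Condition {\rm 1(c)} implies condition {\rm 1(d)}.
\end{proposition}

\begin{proof}
Suppose that 1(c) holds and 1(d) fails. Let $n,r,t$ be as in Proposition \ref{quoted}, and take a basis $(e_1, \ldots, e_r)$ with orders $n_1 \mid \ldots \mid n_r=n$. We need two families of sets of lengths.

Let $d \in [1,n-2]$, $g=e_r$, and $h=-(d+1)g$. In a factorization of $(-g)^ng^{d+1}h$, the term $h$ lies in $g^{d+1}h$ or in $(-g)^{n-d-1}h$. Hence $\{2,2+d\} \in \mathcal L (G)$.

Next let $r \ge 2$, $k_i \in [1,n_i-1]$, $h = -\sum k_ie_i$, and $U = h\prod e_i^{k_i}$. Consider a factorization of $U(-U)$ that does not consist of pairs. For each $i$, the atom containing $h$ contains $e_i^{k_i}$ or $(-e_i)^{n_i-k_i}$. The atom containing $-h$ is its negative, and all other atoms are pairs. Hence
\begin{equation}\label{UU}
\LL (U(-U)) = \Big\{1+\sum_{i=1}^r k_i\Big\} \cup \Big\{2+\sum_{i \in I}(2k_i-n_i) \Bigm| I \subset \{i \mid 2k_i \ge n_i\}\Big\}.
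\end{equation}
In particular, $\{2,s+1\} \in \mathcal L (G)$ for $s=\sum \lfloor n_i/2 \rfloor$.

\smallskip\noindent
CASE 1: $n \ge 4$, and $G$ is neither $C_2 \oplus C_4$ nor $C_5^2$.

Put $b = \max \{r-1, \lfloor n/2 \rfloor -1\}$. If $\{2,2+d\} \in \mathcal L (G)$, then $2k+d \cdot [0,k] \in \mathcal L (G)$ for all $k$, so $d$ divides an element of $\Delta^*(G)$ by Proposition \ref{quoted}.1. If also $d>b$, then $2d>n-2$, and Proposition \ref{quoted}.2 gives $d \in [n-t-1,n-2]$.

For $r \ge 2$ we apply this to $d=s-1>b$ and get $s \le n-1$, which is trivially true for $r=1$. Applying it to $d=n-t-2$, if this is positive, we get $n-t-2 \le b$.

If $t \ge 2$, the first inequality forces $G=C_n^2$ with $n$ odd, and the second forces $n=5$. If $t=1$, the first gives $b \le \lceil n/2 \rceil -1$, so the second gives $n \le 5$. Then $G$ is $C_4$, $C_2 \oplus C_4$, or $C_5$, and $C_5$ violates the second inequality. In every case we have a contradiction.

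\smallskip\noindent
CASE 2: $G$ is $C_3^r$ with $r \ge 3$, or $C_2 \oplus C_4$, or $C_5^2$.

With $k_i=n_i-1$, formula \eqref{UU} gives the sets $[2,r+2] \cup \{2r+1\}$, $\{2,4,5\}$, and $\{2,5,8,9\}$, respectively. Each has maximum $D = \mathsf D (G)$. Let $\LL (A)$ be the $k$-fold sumset of this set, with $k$ large. Its extremes are $2k$ and $kD$, so by \eqref{bounds} the sequence $A$ is a product of $2k$ atoms of length $D$, and also a product of $kD$ pairs.

Over $C_3^r$ some pair occurs three times. Then $(g(-g))^3 = g^3 \cdot (-g)^3$ gives $kD-1 \in \LL (A)$, which is false. In the other two groups some atom $e^{n-1}T$, as in Proposition \ref{quoted}.4, occurs twice. Its square is $e^nS$ with $|S|>D$, and every atom dividing $S$ contains at least half of the terms of $T^2$. So $S$ is a product of exactly two atoms, and $2k+1 \in \LL (A)$, which is false again.

\smallskip\noindent
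CASE 3: $G=C_2^r$ with $r \ge 4$.

Let $L = \LL (A)$ be the sum of $k$ copies of $\{2,r+1\}$ and two copies of $\{2,r\}$, with $k$ large; these sets lie in $\mathcal L (G)$ by \eqref{progression}. The two smallest elements of $L$ are $m=2k+4$ and $m+r-2$. Moreover $\max L-1 \notin L$, and $L$ meets three residue classes modulo $r-1$.

Let $z$ be a factorization of length $m$. By \eqref{bounds}, the sum of $|U|-2$ over the atoms $U \ne 0$ of $z$ is at least $2(\max L-m) = m(r-2)+2k$. So at least $2k$ of them have length $r+1$, and one of these occurs twice. After a change of basis it is $V=e_0e_1 \cdot \ldots \cdot e_r$ with $e_0=e_1+\ldots+e_r$.

Every nonzero element outside $\supp (V)$ equals $e_I = \sum_{i \in I}e_i$ for some $I \subset [0,r]$ with $2 \le |I| \le (r+1)/2$. Put $U_I = e_I\prod_{i \in I}e_i$ and $V_I = e_I\prod_{i \notin I}e_i$, where indices run over $[0,r]$. Suppose that $e_I$ is a term of $A$. Since $|I|-1<r-2$, an exchange turns a copy of $V$ into $V_I$ and keeps the length $m$. Now $VV_I = U_I\prod_{i \notin I}e_i^2$ gives $m+r-|I| \in L$, so $|I|=2$.

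If $A$ had at most one such term, then that term would lie in $U_I$ or $V_I$, and by \eqref{progression} the set $L$ would meet at most two classes modulo $r-1$. So $A$ has two terms $e_I$ and $e_J$. If $I=J=\{i,j\}$, then by Lemma \ref{basic}.1 a longest factorization contains $e_I^2$, $e_i^2$, and $e_j^2$. Their product is $U_I^2$, so $\max L-1 \in L$, which is false.

If $I \ne J$, two exchanges bring $V_IV_J$ into a factorization of length $m$. We have
\[
V_IV_J = \Big(e_Ie_J\prod_{i \in I \triangle J}e_i\Big) \prod_{i \notin I \cup J}e_i^2 .
\]
The first factor is an atom if $|I \cap J|=1$, and it equals $U_IU_J$ if $I \cap J = \emptyset$. Either way $r-1 \in \LL (V_IV_J)$. Hence $m+r-3 \in L$, a contradiction.
\end{proof}

\end{document}
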